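\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\mur}{\mu_\RR}
\newcommand{\muc}{\mu_\CC}
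\newcommand{\red}{/\!/}
\newcommand{\rred}{/\!/\!/}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}

\begin{document}
\title{The Integral Cohomology of Linear Hyperk\"ahler Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hyperk\"ahler quotient $T^*V\rred K$ by an arbitrary compact Lie group has torsion-free integral cohomology, concentrated in even degrees, whenever $K$ acts freely on the level set. This cohomology is the Chow ring of the algebraic model of the quotient, and it is spanned by characteristic classes supported on explicit degeneracy loci. For orbifold quotients, torsion occurs at exactly those primes which divide the order of an isotropy group. The proof combines Morse theory with an integral decomposition of the diagonal, and does not assume Kirwan surjectivity.
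\end{abstract}

\maketitle

%---------------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------------
Let $V$ be a unitary representation of a compact Lie group $K$. Reducing the flat hyperk\"ahler manifold $T^*V$ at a regular central value of its moment map produces a hyperk\"ahler orbifold $M=T^*V\rred K$ \cite{HKLR}. One would like to describe the cohomology of $M$ in terms of $K$ and $V$, as Kirwan did for symplectic quotients \cite{Kirwan}. Jeffrey, Kiem and Kirwan \cite{JKK} proposed to study the \emph{Kirwan map} $H^*(BK)\to H^*(M)$ by Morse theory with the norm-square of the complex moment map. Fisher \cite{Fisher} proved a gradient inequality which makes this work when $K$ is a torus, and used it to compute the rational cohomology of toric hyperk\"ahler orbifolds.

Over the integers, the answer has been understood for two families. For smooth toric hyperk\"ahler varieties, Konno \cite{Konno} computed the integral cohomology ring. For quiver varieties, Nakajima \cite[\S7]{Nakajima} and McGerty and Nevins \cite{MN} showed that the integral cohomology is torsion-free, even and algebraic, and is generated by tautological classes. The quiver arguments express the diagonal as a Chern class of a complex of tautological bundles, and depend on the special form of $K$ and $V$.

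The general results that we know of have rational coefficients. Kaledin \cite{Kaledin} showed that the fibres of a symplectic resolution have algebraic rational cohomology. Halpern-Leistner \cite{HL} proved a form of Kirwan surjectivity in Borel--Moore homology, and purity theorems for the quotient stack were obtained in \cite{BDIKP}. These results do not control torsion.

Our main result, Theorem \ref{Main}, treats all $K$ and $V$ with integer coefficients. It states that if $K$ acts freely on the level set, then $H^*(M;\ZZ)$ is torsion-free and even, and coincides with the Chow ring. It also provides generators, which come from the Kirwan map and from finitely many analogous maps supported on degeneracy loci. For an orbifold quotient, freeness and generation hold after inverting the orders of the isotropy groups, and none of these primes can be omitted (Corollary \ref{TorsionPrimes}). We neither use nor prove surjectivity of the Kirwan map alone.

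The proof has three steps. In Section \ref{Morse}, Morse theory reduces the problem to finitely many compact orbifolds, each cut out by quadrics in a quotient of a vector space. Next we show that the Chow groups of such an intersection of quadrics, and of its product with any variety, are generated by degeneracy classes. Applied to the diagonal, this settles the problem for the associated flag bundle. Finally we descend from the flag bundle without inverting the torsion primes of $K$, by means of a fixed point argument for elementary abelian subgroups. The theorem and its first consequences are stated in Section \ref{Degeneracy}, and the last two steps occupy Section \ref{Proof}. In Section \ref{Analogues} we determine which simple groups can occur in a free hyperk\"ahler analogue of a K\"ahler quotient.

%---------------------------------------------------------------------
\section{Hyperk\"ahler and Algebraic Quotients}
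\label{Quotients}
%---------------------------------------------------------------------
Let $G$ be the complexification of $K$, and put $E=T^*V=V\oplus V^*$. We regard elements of $\fk^*$ as real linear functions on $i\fk$. The hyperk\"ahler moment map $(\mu_1,\mu_2,\mu_3)$ is given by $\mur=\mu_1$ and $\muc=\mu_2+i\mu_3$, where
\[
\inner{\mur(x)}{\lambda}=\tfrac12\inner{\lambda x}{x}\quad(\lambda\in i\fk),
\qquad
\inner{\muc(v,\phi)}{\xi}=\phi(\xi v)\quad(\xi\in\fg).
\]
The unit quaternions act on $E$, commute with $K$, and rotate the three components.

Let $\fz=(\fk^*)^K$. For $\zeta\in\fz^3$, write $N(\zeta)$ for the level set and $M(\zeta)=N(\zeta)/K$ for the quotient. The value $\zeta$ is regular exactly when all isotropy groups on $N(\zeta)$ are finite, and we always assume this. By the cohomology of $M(\zeta)$ we mean $H_K^*(N(\zeta))$.

\begin{definition}
A subring $\Lambda\subset\QQ$ is \emph{admissible} if the order of every isotropy group on $N(\zeta)$ is invertible in $\Lambda$.
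\end{definition}

With admissible coefficients, the cohomology of $M(\zeta)$ is that of its underlying space. The ring $\ZZ$ is admissible precisely when $K$ acts freely. The following rotation argument is familiar for quivers (cf.\ \cite{CBDecomposition}).

\begin{lemma}\label{Rotation}
There is a character $\theta$ of $K$ such that $(\theta,0,0)$ is regular and the orbifolds $M(\zeta)$ and $M(\theta,0,0)$ are diffeomorphic.
\end{lemma}
\begin{proof}
Fix a maximal torus $T\subset G$, and call a subspace of $\ft_\RR^*$ a \emph{flat} if it is spanned by weights of $V$. Let $\fa$ be the intersection of $\fz$ with all flats containing $\zeta_1,\zeta_2,\zeta_3$. This is a rational subspace. Call a point of $\fa$ \emph{generic} if every flat through it contains $\fa$. After a rotation we may assume that $\zeta_3$ is generic. Choose a generic character $\theta\in\fa$, and consider the sequence
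\[
(\zeta_1,\zeta_2,\zeta_3),\quad(\theta,\zeta_2,\zeta_3),\quad(\theta,0,\zeta_3),\quad(\theta,0,0).
\]
Each step changes one coordinate within $\fa$, while one of the other two is generic. By symmetry it suffices to show that such a change of the first coordinate preserves regularity and the quotient. Put $\beta=\zeta_2+i\zeta_3$.

Let $Gx\subset\muc^{-1}(\beta)$ be a closed orbit. If a cocharacter $\lambda$ of $T$ fixes a point of it, then $\zeta_2$ and $\zeta_3$ lie in the flat spanned by the weights that vanish on $\lambda$. Hence $\fa$ vanishes on $\lambda$. Since $G_x$ is reductive, it follows that $\fa$ annihilates $\fg_x$. Thus any $\alpha\in\fa$ is a real combination $\sum a_j\theta_j$ of characters trivial on $G_x$. These characters define invertible regular functions on the closed orbit, so the Kempf--Ness function
\[
\tfrac14|gx|^2-\textstyle\sum a_j\log|\theta_j(g)|
\]
is proper and bounded below on $Gx$. By convexity \cite{KempfNess}, $Gx$ meets $\mur^{-1}(\alpha)$ in a single $K$-orbit, and the isotropy groups of $G$ there are the complexifications of those of $K$.

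Taking $\alpha=\zeta_1$, we find that all closed orbits in $\muc^{-1}(\beta)$ have finite isotropy. Therefore all orbits are closed. For every $\alpha\in\fa$, the value $(\alpha,\beta)$ is then regular, and $G\times_KN(\alpha,\beta)\to\muc^{-1}(\beta)$ is a diffeomorphism.
\end{proof}

From now on $\zeta=(\theta,0,0)$ and $M=M(\zeta)$. A rational cocharacter $\sigma$ of $G$ grades every representation by its eigenvalues. We write $E=\bigoplus_{a\in\QQ}E_a$, or $E_a^\sigma$ if $\sigma$ must be specified. A point $x\in E$ is \emph{semistable} if
\begin{equation}\label{HM}
x\in E^\lambda_{\le0}\quad\Longrightarrow\quad\inner{\theta}{\lambda}\le0
\end{equation}
for every rational cocharacter $\lambda$. It is \emph{stable} if the inequality is strict whenever $\lambda\ne0$. By King's theorem \cite{King}, $x$ is semistable if and only if its orbit closure meets $\mur^{-1}(\theta)$.

Let $Z$ be the set of semistable points of $\muc^{-1}(0)$. Regularity implies that every point of $Z$ is stable, that $d\muc$ is surjective along $Z$, and that $Z\cong G\times_KN(\zeta)$. Thus $M=Z/G$ and $H^*(M)=H_G^*(Z)$.

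%---------------------------------------------------------------------
\section{Morse Theory on the Quotient}
\label{Morse}
%---------------------------------------------------------------------
In \cite{Kirwan,JKK,Fisher}, the Thom--Gysin sequences split because certain equivariant Euler classes are not zero divisors. This can fail modulo a prime. We use instead the function $\frac12|x|^2$ on $M$, which is the moment map for scalar multiplication. Its stable manifolds form the Bia{\l}ynicki-Birula decomposition, and the sequences will split for reasons of parity. We need the strata in explicit form, so we construct them directly, following Kempf's method of optimal cocharacters \cite{Kempf}. In this section $K$ is connected.

For a rational cocharacter $\sigma$, let $L_\sigma\subset P_\sigma$ be the Levi and parabolic subgroups with Lie algebras $\fg_0\subset\fg_{\le0}$. Write $x_1$ for the component of $x$ in $E_1$, and put
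\[
Z_\sigma=Z\cap E_1,\qquad Z_\sigma^+=\{x\in\muc^{-1}(0)\cap E_{\le1} : x_1\in Z_\sigma\}.
\]
Since $x_1=\lim_{t\to0}t\cdot t^{-\sigma}x$ for $x\in E_{\le 1}$, we have $Z_\sigma^+\subset Z$. Call $\sigma$ \emph{critical} if $Z_\sigma\ne\emptyset$. The orbifolds $Z_\sigma/L_\sigma$ are the critical sets of $\frac12|x|^2$, with critical values $\inner{\theta}{\sigma}$.

\begin{lemma}\label{CriticalSets}
There are finitely many critical $\sigma$ up to conjugacy. For any $\sigma$, a point of $E_1$ is semistable for $G$ if and only if it is semistable for $L_\sigma$. The variety $Z_\sigma$ is smooth, $L_\sigma$ acts properly on it, and the quotient is projective. The map $Z_\sigma^+\to Z_\sigma$ is a tower of $L_\sigma$-equivariant affine bundles.
\end{lemma}
\begin{proof}
If $\sigma\in\ft$ is critical, the weights of $E$ that take the value $1$ on $\sigma$ span $\ft^*$, since otherwise a subtorus would fix $E_1$. This leaves finitely many possibilities.

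Conjugate $\sigma$ into $i\fk$, so that the spaces $E_a$ are orthogonal. The real moment maps of $K$ and $K\cap L_\sigma$ then agree on $E_1$, and King's theorem gives the statement about semistability. Hence $Z_\sigma$ is the semistable locus of $L_\sigma$ in $\muc^{-1}(0)\cap E_1$, and all its points are stable. The action is therefore proper. The quotient is projective because $\CC[E_1]^{L_\sigma}=\CC$.

For $x_1\in Z_\sigma$, the surjection $d\muc$ at $x_1$ maps $E_a$ onto $\fg^*_{a+1}$ for each $a$. The case $a=1$ shows that $Z_\sigma$ is smooth. For $a<1$ and $x\in E_{\le1}$, the component of $\muc(x)$ in $\fg^*_{a+1}$ is $d\muc(x_a)$ plus terms involving only the $x_b$ with $a<b<1$. Solving these equations in decreasing order of $a$ gives the tower.
\end{proof}

\begin{lemma}\label{Optimal}
Let $x\in Z$. Among the $\sigma$ with $x\in E^\sigma_{\le1}$, the number $\inner{\theta}{\sigma}$ attains a maximum. It is attained at $\sigma$ if and only if $x\in Z_\sigma^+$, and any other maximizer is then conjugate to $\sigma$ under $P_\sigma$.
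\end{lemma}
\begin{proof}
Within one maximal torus, this is a rational linear program. It is feasible, and it is bounded by \eqref{HM}. Up to conjugacy only finitely many programs occur, so the maximum exists.

Suppose $x\in E^\sigma_{\le1}$ and $x_1\notin Z$. Since $\muc(x_1)=0$, Lemma \ref{CriticalSets} gives a cocharacter $\lambda$ of $L_\sigma$ with $x_1\in E^\lambda_{\le0}$ and $\inner{\theta}{\lambda}>0$. For small rational $\epsilon>0$, the cocharacter $\sigma+\epsilon\lambda$ is feasible and has a larger value.

Conversely, suppose $x\in Z_\sigma^+$, and let $\sigma'$ be feasible. The groups $P_\sigma$ and $P_{\sigma'}$ share a maximal torus. Conjugate $\sigma$ within $P_\sigma$ and $\sigma'$ within $P_{\sigma'}$ so that both lie in this torus. This changes neither the filtrations nor the values of $\theta$, and it moves $x_1$ within its orbit. Now $x_1\in E^{\sigma'-\sigma}_{\le0}$. Since $x_1$ is stable, either $\inner{\theta}{\sigma'}<\inner{\theta}{\sigma}$ or $\sigma'=\sigma$.
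\end{proof}

List representatives $\sigma_1,\dots,\sigma_r$ of the critical classes so that $\inner{\theta}{\sigma_j}$ is nondecreasing. Put $S_j=G\cdot Z^+_{\sigma_j}$ and $U_j=S_1\cup\dots\cup S_j$.

\begin{proposition}\label{Stratification}
The sets $S_j$ partition $Z$, and each $U_j$ is open. For $\sigma=\sigma_j$, the proper map $G\times^{P_\sigma}(Z\cap E_{\le1})\to Z$ restricts over $U_j$ to an injection $G\times^{P_\sigma}Z_\sigma^+\to U_j$ with image $S_j$. If $d_j$ is the codimension of $S_j$, there is a long exact sequence, with any coefficients,
\begin{equation}\label{ThomGysin}
\cdots\to H^{*-2d_j}_{L_\sigma}(Z_\sigma)\xrightarrow{\ \iota_j\ }H_G^*(U_j)\to H_G^*(U_{j-1})\to\cdots.
\end{equation}
\end{proposition}
\begin{proof}
Lemma \ref{Optimal} gives the partition and the injectivity. It also shows that a point of $Z\cap E^{\sigma_j}_{\le1}$ outside $Z^+_{\sigma_j}$ lies in some $S_k$ with $k>j$. Hence $Z\setminus U_j$ is the union of the closed sets $G\cdot(Z\cap E^{\sigma_k}_{\le1})$ for $k>j$, and the preimage of $U_j$ is as stated. A proper bijection is a homeomorphism. So \eqref{ThomGysin} is the exact sequence in equivariant Borel--Moore homology for $S_j\subset U_j$, rewritten using Poincar\'e duality and Lemma \ref{CriticalSets}.
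\end{proof}

%---------------------------------------------------------------------
\section{Degeneracy Classes}
\label{Degeneracy}
%---------------------------------------------------------------------
We write $\CH^G(X)$ for the total equivariant Chow group of a $G$-variety $X$ \cite{EG,TotaroChow}. Varieties need not be irreducible. We use the following standard facts.

\begin{enumerate}
\item[(C1)] If $X'\subset X$ is closed and invariant, then the sequence $\CH^G(X')\to\CH^G(X)\to\CH^G(X\setminus X')\to0$ is exact.
\item[(C2)] Pullback along an equivariant affine bundle is an isomorphism. We have $\CH^G(G\times^JX)=\CH^J(X)$, and a group may be replaced by a Levi factor.
\item[(C3)] If $D$ is diagonalizable and acts trivially on $X$, then $\CH^{G\times D}(X)$ is generated by $\CH^G(X)$ as a module over the Chern classes of characters of $D$.
\item[(C4)] If $G/P$ is projective, pushforward along $G/P\times X\to X$ defines a map $\Ind_P^G:\CH^P(X)\to\CH^G(X)$. There is a compatible map in cohomology.
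\item[(C5)] A section $s$ of a vector bundle $\mathcal E$ has a localized Euler class $e(\mathcal E,s)$, which maps cycles to cycles on the zero locus \cite[\S\S6.2--6.5, 14.1]{Fulton}. It commutes with proper pushforward and flat pullback, and $e(\mathcal E,0)$ is the top Chern class. If $\mathcal E'$ is a subbundle, then $e(\mathcal E,s)=e(\mathcal E',s)\circ e(\mathcal E/\mathcal E',s)$.
\end{enumerate}

\begin{definition}
A \emph{degeneracy datum} is a triple $\delta=(P,E',\fn)$, where $P\subset G$ is a closed subgroup with $G/P$ projective, $E'\subset E$ is a $P$-submodule, and $\fn$ is a $P$-submodule of the Lie algebra of the unipotent radical $R_u(P)$, such that $\inner{\muc(E')}{\fn}=0$. Then $\muc$ is a section of $\fn^\perp\subset\fg^*$ over $E'$, and we put
\[
\gamma_\delta=e(\fn^\perp,\muc)[E']\in\CH^P(\muc^{-1}(0)).
\]
Restricting $\gamma_\delta$ to $Z$, we define
\[
\kappa_\delta:H^*(BP;\Lambda)\to H^*(M;\Lambda),\qquad \kappa_\delta(f)=\Ind_P^G(f\gamma_\delta).
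\]
\end{definition}

Geometrically, the partial flag bundle $Z/P\to M$ carries a tautological section of the bundle with fibre $E/E'$. The moment map equations make $\dim\fn$ of the conditions for its vanishing redundant. The class $\gamma_\delta$ is the virtual class of the zero locus, in codimension $\dim E/E'-\dim\fn$. The datum $(G,E,0)$ gives the Kirwan map.

We can now state the main theorem. Its proof is given in Section \ref{Proof}.

\begin{theorem}\label{Main}
Let $K$ be a compact Lie group and $V$ a unitary representation. Let $\zeta$ be a regular central value of the hyperk\"ahler moment map on $T^*V$, and let $\Lambda$ be admissible.
\begin{enumerate}
\item $H^*(M(\zeta);\Lambda)$ is a finitely generated free $\Lambda$-module, concentrated in even degrees.
\item If $\zeta=(\theta,0,0)$ for a character $\theta$, then $H^*(M;\Lambda)$ is spanned by algebraic cycles, and is the sum of the images of finitely many maps $\kappa_\delta$.
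\item If moreover $K$ acts freely on the level set, then the cycle map $\CH^*(M)\to H^*(M;\ZZ)$ is an isomorphism of rings.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof produces the data $\delta$ explicitly. For each critical $\sigma$, there is one datum for each of the finitely many orbits of $L_\sigma$ on $\fg_{-2}$. If $K$ is a torus, then $P=G$ and $\fn=0$, so $\gamma_\delta$ is the Euler class of $E/E'$. In this case we recover the surjectivity theorems of Konno over $\ZZ$ \cite{Konno} and of Fisher over $\QQ$ \cite{Fisher}.
\end{remark}

\begin{remark}
The decomposition $E=V\oplus V^*$ is used in Proposition \ref{Generation}. The theorem does not cover quaternionic representations that are not of this form.
\end{remark}

The hypothesis on $\Lambda$ is sharp.

\begin{corollary}\label{TorsionPrimes}
The group $H_K^*(N(\zeta);\ZZ)$ has $p$-torsion if and only if $p$ divides the order of an isotropy group.
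\end{corollary}
\begin{proof}
If $p$ divides no such order, apply the theorem with $\Lambda=\ZZ_{(p)}$. Otherwise some subgroup $C\cong\ZZ/p$ fixes a point of $N(\zeta)$. Choose a representation of $K$ which is nontrivial on $C$. One of its Chern classes $c$ of positive degree restricts to a non-nilpotent element of $H^*(BC;\ZZ)$. A high power of $c$ is torsion in $H_K^*(N(\zeta);\ZZ)$, and its restriction to $BC$ has order $p$.
\end{proof}

Since $\CH^G(\muc^{-1}(0))\to\CH^G(Z)$ is onto, we also obtain an integral version, for these quotients, of the surjectivity theorem of \cite{HL}.

\begin{corollary}
For admissible $\Lambda$, the restriction map from the equivariant Borel--Moore homology of $\muc^{-1}(0)$ to $H^*(M;\Lambda)$ is surjective. \qed
\end{corollary}

The next corollary is an analogue of the theorem of De Concini, Lusztig and Procesi on Springer fibres \cite{DLP}. It shows that the direct image of the constant sheaf has even stalks in every characteristic, as is required in the theory of parity sheaves \cite{JMW}.

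\begin{corollary}
If $K$ acts freely on the level set, then every fibre of the projective morphism $M\to\muc^{-1}(0)\red G$ has torsion-free integral cohomology, concentrated in even degrees.
\end{corollary}
\begin{proof}
Let $Gx\subset\muc^{-1}(0)$ be a closed orbit. Put $J=G_x$ and $E_x=(\fg x)^\perp/\fg x$, and let $\mu_x$ be the complex moment map of $J$ on $E_x$. As $J$-modules, $E\cong E_x\oplus\fg x\oplus(\fg x)^*$. Hence every irreducible module of symplectic type has even multiplicity in $E_x$, and $E_x\cong T^*V_x$ for some $J$-module $V_x$.

By the symplectic slice theorem \cite{Losev,Mayrand}, a saturated analytic neighbourhood of $Gx$ in $\muc^{-1}(0)$ is $G$-isomorphic to a saturated neighbourhood of $G/J$ in $G\times^J\mu_x^{-1}(0)$. Semistability is determined by limits of one-parameter subgroups, so this isomorphism preserves it. On $G\times^J\mu_x^{-1}(0)$ it amounts to semistability for $\theta|_J$, as one sees by comparing semi-invariants. Thus $J$ acts freely on the semistable points of $\mu_x^{-1}(0)$ near the origin, and by scaling on all of them.

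The fibre in question is the central fibre of the resulting quotient $M_x$. Scaling contracts $M_x$ into arbitrarily small neighbourhoods of this fibre, so the two have the same cohomology. Now apply Theorem \ref{Main} to $M_x$.
\end{proof}

%---------------------------------------------------------------------
\section{Proof of the Main Theorem}
\label{Proof}
%---------------------------------------------------------------------
By Proposition \ref{Stratification}, we must understand the compact orbifolds $Z_\sigma/L_\sigma$. We use the following variant of the Chow--K\"unneth property studied by Totaro \cite{TotaroMotive}.

\begin{definition}
Let $L$ be a connected reductive group acting on a variety $X$. Let $\gamma_i\in\CH^{P_i}(X)$ be finitely many classes, with each $P_i\subset L$ parabolic. We say that they \emph{generate $X$ universally} if
\[
\CH^{L\times\Gamma}(X\times Y)=\sum_i\Ind_{P_i}^L\bigl(\gamma_i\times\CH^{P_i\times\Gamma}(Y)\bigr)
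\]
for every linear algebraic group $\Gamma$, acting trivially on $X$, and every $(L\times\Gamma)$-variety $Y$.
\end{definition}

By (C1), universal generation passes to invariant open subsets. We will also use (C1) in the following form. Suppose a variety is partitioned into finitely many invariant locally closed pieces, ordered so that the initial unions are closed. For each piece $\Sigma$ and each class in a generating set of its Chow group, choose an extension supported on $\overline\Sigma$. Then these extensions generate the Chow group of the variety.

Assume for now that $K$ is connected. Fix $\sigma$, and write $L=L_\sigma$ and $\fm=\fg_{-2}$. Then $E_1=V_1\oplus(V_{-1})^*$, and $\muc$ restricts to
\[
\mu:E_1\to\fm^*,\qquad\inner{\mu(v,\phi)}{\xi}=\phi(\xi v).
\]

\begin{proposition}\label{Generation}
The variety $X=\mu^{-1}(0)\subset E_1$ is universally generated by classes of the form $e(\fn_0^\perp,\mu)[E_1']\in\CH^{P_0}(X)$. Here $P_0\subset L$ is parabolic, $E_1'\subset E_1$ and $\fn_0\subset\fm$ are $P_0$-submodules with $\inner{\mu(E_1')}{\fn_0}=0$, and $\fn_0^\perp$ is taken in $\fm^*$.
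\end{proposition}

\begin{remark}
The idea is to treat $\xi\in\fm$ as a variable, as in Hausel's point count \cite{Hausel}. On Chow groups this is done by the Cayley trick (cf.\ \cite{Jiang}). The use of Jacobson--Morozov parabolics follows \cite{DLP}.
\end{remark}

\begin{proof}
All varieties below are multiplied by $Y$, and all Chow groups are also $\Gamma$-equivariant. We omit this from the notation. Let $n=\dim\fm$. The case $n=0$ follows from (C2), so assume $n>0$.

\emph{Step 1: the Cayley trick.} On $E_1\times\PP(\fm)$, let $\ell$ be the tautological line bundle. Let $w$ be the image of the section $\mu$ under $\fm^*\to\ell^*$, and let $\mathcal H$ be the zero locus of $w$. On $\mathcal H$, the map $\mu$ is a section of the bundle $\ell^\perp$ of rank $n-1$, and its zero locus is $X\times\PP(\fm)$. Define
\[
\Phi=\pr_*\circ e(\ell^\perp,\mu):\CH^L(\mathcal H)\to\CH^L(X),
\]
where $\pr$ is the projection along $\PP(\fm)$. The class $c_{n-1}(\ell^\perp)$ has degree $(-1)^{n-1}$ on $\PP(\fm)$. Therefore $\Phi(\pr^*a)=\pm a$ for $a\in\CH^L(X)$, and $\Phi$ is surjective.

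\emph{Step 2: orbits.} By Vinberg \cite{Vinberg}, $L$ has finitely many orbits on $\fm$, and each nonzero $\xi\in\fm$ lies in an $\mathfrak{sl}_2$-triple $(\xi,h,\xi')$ with $h\in\fg_0$ and $\xi'\in\fg_2$. Denote the eigenvalues of $h$ by upper indices. Let $P_0\subset L$ have Lie algebra $\fg_0^{\ge0}$, and put $\fn_0=\fm^{\ge2}$.

The stabilizer of $\xi$ in $L$ lies in $P_0$. Since $[\xi,\fg_0^{\ge0}]=\fn_0$, the orbit $P_0\xi$ is a dense open cone in $\fn_0$. Thus $L\times^{P_0}\fn_0$ has a dense orbit which maps isomorphically to $L\xi$. Its complement has smaller dimension, so the image of the complement misses $L\xi$. Hence the proper map $L\times^{P_0}\PP(\fn_0)\to\PP(\fm)$ is an isomorphism over $\PP(L\xi)$.

Consider the $P_0$-submodules
\[
E_1'=V_1^{\ge0}\oplus(V_{-1}^{\ge2})^\perp\ \subset\ E_1''=V_1^{\ge0}\oplus(V_{-1})^*\ \subset\ E_1.
\]
Since $\fn_0V_1^{\ge0}\subset V_{-1}^{\ge2}$, we have $\inner{\mu(E_1')}{\fn_0}=0$. By the representation theory of $\mathfrak{sl}_2$, every $\eta\in P_0\xi$ satisfies
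\begin{equation}\label{SLtwo}
\ker(\eta|_{V_1})\subset V_1^{\ge0},\qquad\eta V_1^{\ge0}=V_{-1}^{\ge2}.
\end{equation}

\emph{Step 3: generators for $\mathcal H$.} We claim that $\CH^L(\mathcal H)$ is generated by classes of two kinds:
\begin{enumerate}
\item[(I)] $e(\ell^*,w)\,b$, with $b\in\CH^L(E_1\times\PP(\fm))$;
\item[(II)] $\Ind_{P_0}^Lb$, with $b\in\CH^{P_0}(E_1'\times\PP(\fn_0))$, for one of the nonzero orbits.
\end{enumerate}
Partition $E_1\times\PP(\fm)$ into pieces $\Sigma=L\times^{P_0}(R\times\PP(P_0\xi))$. Here $\xi$ runs over representatives of the nonzero orbits, and $R$ is one of $E_1'$, $E_1''\setminus E_1'$ and $E_1\setminus E_1''$.

If $R=E_1'$, then $\Sigma\subset\mathcal H$. Every class on $\Sigma$ extends to $L\times^{P_0}(E_1'\times\PP(\fn_0))$, and so to a class of kind (II) supported on $\overline\Sigma$.

If $R=E_1\setminus E_1''$, regard $\Sigma$ as a vector bundle with fibre coordinate $\phi\in(V_{-1})^*$. If $R=E_1''\setminus E_1'$, regard it as a vector bundle with fibre coordinate $v\in V_1^{\ge0}$. In both cases \eqref{SLtwo} shows that $w=\phi(\eta v)$ is a nonzero linear form on every fibre. Thus $\Sigma\cap\mathcal H$ is a subbundle of corank one, and by (C2) the map $e(\ell^*,w):\CH^L(\Sigma)\to\CH^L(\Sigma\cap\mathcal H)$ is onto. Extending classes from $\Sigma$ to $\overline\Sigma$, we see that every class on $\Sigma\cap\mathcal H$ extends to one of kind (I) supported on $\overline\Sigma\cap\mathcal H$. This proves the claim.

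\emph{Step 4: applying $\Phi$.} By (C5), a class of kind (I) is sent to
\[
\pr_*\bigl(e(\fm^*,\mu)\,b\bigr)=e(\fm^*,\mu)\,\pr_*b.
\]
By (C2), $\pr_*b=[E_1]\times y$ for a class $y$ on $Y$. The result has the required form, with $(P_0,E_1',\fn_0)=(L,E_1,0)$.

On $E_1'\times\PP(\fn_0)$, the section $\mu$ lies in the subbundle $\fn_0^\perp\subset\ell^\perp$. Hence a class of kind (II) is sent to
\[
\Ind_{P_0}^L\Bigl(e(\fn_0^\perp,\mu)\,\pr_*\bigl(c_{\mathrm{top}}(\ell^\perp/\fn_0^\perp)\,b\bigr)\Bigr).
\]
The inner pushforward is $[E_1']\times y$ for a $P_0$-equivariant class $y$ on $Y$. Since $\Phi$ is surjective, the proof is complete.
\end{proof}

We now draw consequences from universal generation. Until the end of Proposition \ref{Compact}, $L$ is any connected reductive group, $T\subset B$ are a maximal torus and a Borel subgroup of $L$, and $X$ satisfies the following hypothesis.

\begin{enumerate}
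\item[(H)] $X$ is a smooth, connected, universally generated $L$-variety. The action is proper, the quotient is projective, and the isotropy groups have orders invertible in $\Lambda$.
\end{enumerate}

Let $F$ be a compact connected complex orbifold of dimension $m$, and take coefficients in a ring in which the orders of its isotropy groups are invertible. The cohomology of $F$ is then that of the underlying space $|F|$. It vanishes above degree $2m$, and $H^{2m}(F)$ is free on the class of a point. We can therefore integrate along the fibres of any bundle with fibre $F$ and connected structure group. We normalize the integral so that the Gysin class of $\mathrm{pt}\to F$ has integral $1$.

The next lemma is the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}.

\begin{lemma}\label{Diagonal}
Under \textup{(H)}, the module $H_B^*(X;\Lambda)$ is finitely generated, free and spanned by algebraic cycles. If $L$ acts freely, the cycle map on $\CH^B(X)$ is injective.
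\end{lemma}
\begin{proof}
The orbifold $F=X/B$ is compact. The proper map $B\times X\to X\times X$, $(b,x)\mapsto(bx,x)$, defines its diagonal class
\[
\Delta\in\CH^{B\times B}(X\times X)=\CH^{L\times B}(X\times L/B\times X).
\]
Apply universal generation with $\Gamma=B$ and $Y=L/B\times X$, where $L$ acts on the first factor of $Y$ and $\Gamma$ on the second. Each $P_i$ has finitely many orbits on $L/B$, with connected solvable stabilizers. By (C1)--(C3), the group $\CH^{P_i\times\Gamma}(Y)$ is spanned by exterior products. Hence $\Delta=\sum a_k\times b_k$, with $a_k,b_k\in\CH^B(X)$.

For $z\in H^*(F;\Lambda)$ we have $\Delta\cdot(z\times1)=\Delta\cdot(1\times z)$. Integrating over the first factor gives
\[
z=\sum_k\Bigl(\int_Fz\,a_k\Bigr)b_k.
\]
So the $b_k$ span, and every torsion class is zero. If the action is free, the same identity holds in the Chow ring of the smooth projective variety $F$, which gives injectivity.
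\end{proof}

To pass from $B$ to $L$, we need a class on $X/B$ of degree one on the fibres of $X/B\to X/L$. Characteristic classes need not provide one. Indeed, by results of Borel \cite{Borel} and Demazure \cite{Demazure}, the following conditions on a prime $p$ are equivalent:
\begin{enumerate}
\item[(T1)] every elementary abelian $p$-subgroup of $L$ lies in a torus;
\item[(T2)] $H^*(L;\ZZ)$ has no $p$-torsion;
\item[(T3)] $\Ind_B^Lf=1$ for some $f\in H^*(BT;\FF_p)$.
\end{enumerate}
When they fail, $p$ is called a \emph{torsion prime} of $L$.

We will test universal generation against a compactification of an adjoint group. (Compactifications play a similar role in the study of zero-cycles on anisotropic groups \cite{KM}.) Write $C(\cdot)$ for the centre. Let $Q\subset L$ be parabolic, with Levi factor $L_Q$, and let $\mathcal W$ be the wonderful compactification of $L_Q/C(L_Q)$. The group $Q\times Q$ acts on $\mathcal W$. Using the first factor, we form the smooth connected projective $(L\times Q)$-variety
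\[
\Omega=L\times^Q\mathcal W.
\]
By \cite{DP} (see also \cite[\S6.1]{BK}), $\Omega$ has finitely many orbits, and each contains a point with stabilizer
\begin{equation}\label{Stabilizer}
J_I=\{(u\,c\,l,\ u'l): l\in L_I,\ c\in C(L_I),\ u\in R_u(Q_I),\ u'\in R_u(Q_I^-)\}.
\end{equation}
Here $Q_I$ and $Q_I^-$ are parabolic subgroups contained in $Q$, with common Levi factor $L_I$. For the open orbit both are equal to $Q$, and the corresponding point $\omega_0$ is fixed by the diagonal copy of $Q$.

\begin{lemma}\label{TestSpace}
Let $P\subset L$ be parabolic and let $Y$ be a $Q$-variety. Then $\CH^{P\times Q}(\Omega\times Y)$ is spanned by classes $\Ind_{Q'}^Q(a\times y)$, where $Q'\subset Q$ is parabolic, $a\in\CH^{P\times Q'}(\Omega)$ and $y\in\CH^{Q'}(Y)$.
\end{lemma}
\begin{proof}
The orbits of $P\times Q$ on $(L\times Q)/J_I$ correspond to the finitely many double cosets $P\backslash L/Q_I$. It suffices to treat one orbit $O$. After conjugating $P$, we may assume that $O$ contains a point $\omega$ with stabilizer $J_I$ in $L\times Q$, and that $P$ contains a maximal torus of $L_I$. Then $P\cap L_I$ is parabolic in $L_I$, with a Levi factor $L'$ containing $C(L_I)$.

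Let $J=J_I\cap(P\times Q)$. By \eqref{Stabilizer}, the image of $J$ in $Q$ is the parabolic subgroup $Q'=(P\cap L_I)R_u(Q_I^-)$, which has Levi factor $L'$. Moreover $J$ has Levi factor
\[
\{(cl,l):c\in C(L_I),\ l\in L'\}\cong C(L_I)\times L',
\]
and the factor $C(L_I)$ acts trivially on $Y$. By (C2) and (C3), the group $\CH^{P\times Q}(O\times Y)=\CH^J(Y)$ is spanned by products $a_0y$, with $a_0\in\CH^J(\mathrm{pt})$ and $y\in\CH^{Q'}(Y)$.

Now $P\omega$ is a $(P\times Q')$-orbit with stabilizer $J$, and $O=Q\times^{Q'}P\omega$. Regard $a_0$ as a class on $P\omega$, and extend it to a class $a$ on the closure. Then $\Ind_{Q'}^Q(a\times y)$ is supported on $\overline O\times Y$ and restricts to $a_0y$.
\end{proof}

\begin{proposition}\label{Splitting}
Under \textup{(H)}, there is a class $c\in\CH^B(X)\otimes\Lambda$ with $\Ind_B^Lc=1$.
\end{proposition}
\begin{proof}
The numbers $\Ind_B^Lc$, for $c$ of codimension $\dim L/B$, form an ideal of $\Lambda$. It contains the order of the Weyl group, so it is nonzero. We must show that it is not contained in $p\Lambda$ for any prime $p$ which is not invertible in $\Lambda$. Fix such a prime, and take cohomology with coefficients in $\FF_p$.

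Call a parabolic subgroup $Q$ \emph{good} if $1$ lies in the image of $\Ind_Q^L:H_Q^*(X)\to H_L^*(X)$. By Lemma \ref{Diagonal}, every class in $H_B^*(X)$ is the reduction of an algebraic class. So it suffices to show that $B$ is good. The group $L$ is good, and we choose a minimal good $Q\supset B$. By the projection formula and minimality,
\begin{equation}\label{Minimal}
\text{the image of }\Ind_{Q'}^Q:H^*_{Q'}(X)\to H^*_Q(X)\text{ is zero in degree }0
\end{equation}
for every parabolic $Q'\subsetneq Q$.

Form $\Omega$ for this $Q$, and consider the compact connected orbifold $F=(X\times\Omega)/L$, on which $Q$ acts. Let $L\times Q$ act on $X\times\Omega\times X$, with $L$ acting on the first two factors and $Q$ on the last two. The quotient is a bundle over $X/Q$ with fibre $F$. This bundle has a section, given by the proper map
\[
L\times X\to X\times\Omega\times X,\qquad(g,x)\mapsto(gx,g\omega_0,x).
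\]
The map is equivariant for the action $(l,q)\cdot(g,x)=(lgq^{-1},qx)$, because $\omega_0$ is fixed by the diagonal. Let $s$ be the class of the section. Universal generation with $\Gamma=Q$ and $Y=\Omega\times X$, followed by Lemma \ref{TestSpace}, gives
\[
s=\sum_k\Ind_{Q_k}^Q(u_k\times y_k),
\qquad u_k\in\CH^{L\times Q_k}(X\times\Omega),\quad y_k\in\CH^{Q_k}(X),
\]
where the $Q_k\subset Q$ are parabolic and the classes are homogeneous. Pass to cohomology and integrate along the fibre $F$. We obtain
\[
1=\sum_k\Ind_{Q_k}^Q\Bigl(\Bigl(\int_Fu_k\Bigr)y_k\Bigr)\in H^0_Q(X)=\FF_p,
\]
with $\int_Fu_k\in H^*(BQ_k)$. By \eqref{Minimal}, the terms with $Q_k\neq Q$ vanish. Hence there is a class $u\in H_Q^*(F)$ whose integral is a nonzero element of $H^0(BQ)$.

Let $A\subset L_Q$ be an elementary abelian $p$-subgroup. Integration $H_A^*(F)\to H^*(BA)$ is linear over $H^*(BA)$ and sends $u$ to a unit. So no nonzero element of $H^*(BA)$ annihilates $H_A^*(F)=H_A^*(|F|)$. By the localization theorem \cite[\S4]{Quillen}, $A$ fixes a point of $|F|$. Represent this point by $(x,\omega)$. For each $a\in A$ there is an element $g$ of the isotropy group $L_x$ such that $(g,a)$ fixes $\omega$. Raising $(g,a)$ to the power $|L_x|$, which is prime to $p$, we see that $(1,a)$ fixes $\omega$.

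By \eqref{Stabilizer}, the stabilizer of $\omega$ in $\{1\}\times Q$ is conjugate in $Q$ to $C(L_I)R_u(Q_I^-)$, and so lies in a Borel subgroup of $Q$. Thus $A$ lies in a Borel subgroup of $L_Q$. Being finite, it lies in a torus.

We have shown that $L_Q$ satisfies (T1). By (T3), there is $f\in H^*(BT)$ with $\Ind_B^Qf=1$. Since $Q$ is good, the projection formula shows that $B$ is good.
\end{proof}

\begin{proposition}\label{Compact}
Under \textup{(H)}, the module $H_L^*(X;\Lambda)$ is finitely generated, free and spanned by algebraic cycles. In particular it is concentrated in even degrees. If $L$ acts freely, the cycle map on $\CH^L(X)$ is injective.
\end{proposition}
\begin{proof}
With $c$ as in Proposition \ref{Splitting}, we have $z=\Ind_B^L(cz)$ for every $L$-equivariant class $z$, both in cohomology and in Chow groups tensored with $\Lambda$. So restriction to $B$ is injective and $\Ind_B^L$ is surjective. Now apply Lemma \ref{Diagonal}, taking $\Lambda=\ZZ$ in the free case.
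\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Rotation}, we may assume that $\zeta=(\theta,0,0)$. Suppose first that $K$ is connected. By Lemma \ref{CriticalSets} and Proposition \ref{Generation}, each connected component of each $Z_\sigma$ satisfies (H). By Proposition \ref{Compact} and induction on $j$, all terms in \eqref{ThomGysin} are even. The sequences therefore break into short exact sequences of finitely generated free modules. This proves (1).

For (2), fix $\sigma=\sigma_j$. Proposition \ref{Compact}, together with Proposition \ref{Generation} for $Y$ a point, shows that $H^*_{L_\sigma}(Z_\sigma;\Lambda)$ is spanned by classes $\Ind_{P_0}^{L_\sigma}(f\gamma_0)$. Here $\gamma_0=e(\fn_0^\perp,\mu)[E_1']$, and $f$ is an algebraic class on $BP_0$. Define a degeneracy datum $\delta=(P,E',\fn)$ by
\[
P=P_0R_u(P_\sigma),\qquad E'=E_1'\oplus E_{<1},\qquad\fn=\fn_0\oplus\fg_{<-2}.
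\]
The space $\fn^\perp$ is an extension of $\fn_0^\perp$ by $\fg^*_{<2}$, so (C5) gives
\[
\gamma_\delta=e(\fg^*_{<2},\muc)\bigl(\gamma_0\times[E_{<1}]\bigr).
\]
By the proof of Lemma \ref{CriticalSets}, $Z_\sigma^+$ is the transverse zero locus of this section of $\fg^*_{<2}$ on $Z_\sigma\times E_{<1}$, and it is smooth over $Z_\sigma$. Hence $\gamma_\delta$ restricts on $Z_\sigma^+$ to the flat pullback of $\gamma_0$. By Proposition \ref{Stratification},
\[
\kappa_\delta(f)|_{U_j}=\iota_j\bigl(\Ind_{P_0}^{L_\sigma}(f\gamma_0)\bigr).
\]
These classes therefore span the kernel of $H_G^*(U_j)\to H_G^*(U_{j-1})$. Part (2) follows by induction on $j$.

For (3), it remains to prove injectivity. In characteristic zero a proper bijection is surjective on cycles. So (C1), (C2) and Proposition \ref{Stratification} give an exact sequence
\[
\CH^{L_\sigma}(Z_\sigma)\to\CH^G(U_j)\to\CH^G(U_{j-1})\to0,
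\]
compatible with \eqref{ThomGysin}. The cycle map is injective on the first group by Proposition \ref{Compact}, and on the third by induction. Since $\iota_j$ is injective, the cycle map is injective on the second.

Finally, let $K$ be arbitrary, and let $G^\circ$ be the identity component of $G$. The theorem holds for $M^\circ=Z/G^\circ$. We claim that the stabilizer in $\pi_0(G)$ of any connected component $Z'$ of $Z$ has order invertible in $\Lambda$.

Let $\tau$ be an element of prime order $p$ in this stabilizer. A dense open subset of $Z'$ lies in a single component of a stratum for $G^\circ$. This corresponds to a component $F$ of the projective variety $|Z_\sigma/L_\sigma|$, for some $\sigma$. The stratification is canonical by Lemma \ref{Optimal}, so $\tau$ has a representative in $G$ which centralizes $\sigma$, and $\tau$ acts on $F$. The variety $F$ has quotient singularities, and its rational cohomology is algebraic. By Hodge theory \cite{Steenbrink}, $\chi(\mathcal O_F)=1$. Thus $\ZZ/p$ cannot act freely on $F$, and $\tau$ has a fixed point. The isotropy group of a point of $Z$ above it contains an element that maps to $\tau$. Hence $p$ is invertible in $\Lambda$, which proves the claim.

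It follows that $H^*(M;\Lambda)$ is a direct summand of $H^*(M^\circ;\Lambda)$, and that $\Ind_{G^\circ}^G$ is surjective. This gives (1) and (2). If the action is free, the claim shows that $M$ is isomorphic to a union of components of $M^\circ$, which gives (3).
\end{proof}

%---------------------------------------------------------------------
\section{Hyperk\"ahler Analogues}
\label{Analogues}
%---------------------------------------------------------------------
When the K\"ahler quotient $V\red K$ at level $\theta$ is nonempty, $M$ is called its \emph{hyperk\"ahler analogue}. In this situation Proposition \ref{Splitting} constrains the group itself.

\begin{theorem}\label{Groups}
Suppose that $V\red K$ is nonempty, and let $\Lambda$ be admissible. Then $|\pi_0(K)|$ and all torsion primes of the identity component of $K$ are invertible in $\Lambda$. In particular, if $K$ acts freely on the hyperk\"ahler level set, then $K$ is connected and $[K,K]$ is a product of groups $SU(n)$ and $Sp(n)$.
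\end{theorem}
\begin{proof}
The set $V\cap Z$ is nonempty, irreducible and $G$-invariant. The component of $Z$ containing it is preserved by all of $\pi_0(G)$. So $|\pi_0(G)|$ is invertible in $\Lambda$, by the claim at the end of Section \ref{Proof}. We may now assume that $G$ is connected.

Let $S_j$ be the first stratum that meets $V$, and put $\sigma=\sigma_j$. Then $V\cap S_j=V\cap U_j$ is dense in $V$. By Proposition \ref{Stratification}, the map $G\times^{P_\sigma}V_{\le1}\to V$ is birational. Hence the Euler class $e$ of $V/V_{\le1}$ satisfies $\Ind_{P_\sigma}^Ge=1$.

The set $V_1\cap Z_\sigma$ is nonempty and open in $V_1$. Restrict to it the class $c$ of Proposition \ref{Splitting}. By (C1) and (C2), the restriction comes from a class $f\in H^*(BT;\Lambda)$. If $B$ is the corresponding Borel subgroup of $P_\sigma$, then $\Ind_B^{P_\sigma}f=1$, and so $\Ind_B^G(fe)=1$. Thus (T3) holds for every prime that is not invertible in $\Lambda$. The last assertion follows from the classification of groups without torsion primes \cite{Borel}.
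\end{proof}

Special unitary factors occur for quiver varieties. Symplectic factors of every rank occur as well, so Theorem \ref{Main} applies to free quotients by groups outside the toric and quiver families.

\begin{example}
Let $K=Sp(n)\times U(1)\times U(2)\times\dots\times U(2n-1)$ act on
\[
V=\bigoplus_{k=1}^{2n-1}\mathrm{Hom}(\CC^k,\CC^{k+1})\ \oplus\ (\CC^{2n})^{\oplus m},\qquad m\ge2n,
\]
where $Sp(n)$ acts on $\CC^{2n}$. (For $m=1$ this representation appears in \cite{BGM}.) Reduce at a generic complex parameter. The unitary factors act freely, and their reduction of the first summand is the conjugacy class of a $2n\times2n$ matrix with distinct eigenvalues \cite{CBMatrices}.

A point of the remaining level set consists of a matrix $S$ in this class and vectors $a_j,b_j\in\CC^{2n}$, $1\le j\le m$. They satisfy the condition that $S-S^\dagger$ is a fixed multiple of $\sum_j(a_j\otimes b_j+b_j\otimes a_j)$. Here $\dagger$ is the symplectic adjoint, and tensors are identified with endomorphisms by the symplectic form.

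Suppose that $t\in Sp(n)$ fixes such a point. The image of $t-1$ is a symplectic subspace, preserved by $S$ and $S^\dagger$, and orthogonal to all $a_j$ and $b_j$. So $S=S^\dagger$ on this subspace. A self-adjoint operator on a symplectic space has eigenvalues of even multiplicity. Therefore the subspace is zero and $t=1$. Thus $K$ acts freely, and by the proof of Lemma \ref{Rotation} the same is true at every generic $\theta$.

Take $\theta$ to be a generic product of negative powers of the determinants. A point of $V$ at which all the linear maps are injective and the vectors span $\CC^{2n}$ satisfies \eqref{HM}, so $V\red K$ is nonempty. Its hyperk\"ahler analogue is a manifold of complex dimension $4n(m-1)$. By Theorem \ref{Main}, its integral cohomology is torsion-free and equal to its Chow ring.
\end{example}

%---------------------------------------------------------------------
\begin{thebibliography}{99}

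\bibitem{Borel} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. \textbf{13} (1961), 216--240.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo and T. P\u{a}durariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem{BGM} D. Burde, W. Globke and A. Minchenko, \emph{\'Etale representations for reductive algebraic groups with factors $\mathrm{Sp}_n$ or $\mathrm{SO}_n$}, Transform. Groups \textbf{24} (2019).

\bibitem{CBDecomposition} W. Crawley-Boevey, \emph{Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. \textbf{130} (2002), 225--239.

\bibitem{CBMatrices} W. Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. \textbf{118} (2003), 339--352.

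\bibitem{DLP} C. De Concini, G. Lusztig and C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988), 15--34.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem{Demazure} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbf P^2$}, J. Reine Angew. Math. \textbf{441} (1993), 33--44.

\bibitem{Fisher} J. Fisher, \emph{Morse theory with the norm-square of a hyperk\"ahler moment map}, Q. J. Math. \textbf{65} (2014); arXiv:1205.4260.

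\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{HL} D. Halpern-Leistner, \emph{Remarks on $\Theta$-stratifications and derived categories}, arXiv:1502.03083.

\bibitem{Hausel} T. Hausel, \emph{Betti numbers of holomorphic symplectic quotients via arithmetic Fourier transform}, Proc. Natl. Acad. Sci. USA \textbf{103} (2006), 6120--6124.

\bibitem{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem{JKK} L. Jeffrey, Y.-H. Kiem and F. Kirwan, \emph{On the cohomology of hyperk\"ahler quotients}, Transform. Groups \textbf{14} (2009); arXiv:0809.4889.

\bibitem{Jiang} Q. Jiang, \emph{On the Chow theory of projectivizations}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem{JMW} D. Juteau, C. Mautner and G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

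\bibitem{Kaledin} D. Kaledin, \emph{Derived equivalences by quantization}, Geom. Funct. Anal. \textbf{17} (2008), 1968--2004.

\bibitem{KM} N. Karpenko and A. Merkurjev, \emph{Motivic decomposition of compactifications of certain group varieties}, J. Reine Angew. Math. \textbf{745} (2018).

\bibitem{Kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{KempfNess} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{King} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Q. J. Math. \textbf{45} (1994), 515--530.

\bibitem{Kirwan} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem{Konno} H. Konno, \emph{Cohomology rings of toric hyperk\"ahler manifolds}, Internat. J. Math. \textbf{11} (2000), 1001--1026.

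\bibitem{Losev} I. Losev, \emph{Symplectic slices for actions of reductive groups}, Sb. Math. \textbf{197} (2006), 213--224.

\bibitem{Mayrand} M. Mayrand, \emph{Stratification of singular hyperk\"ahler quotients}, Complex Manifolds \textbf{9} (2022).

\bibitem{MN} K. McGerty and T. Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. \textbf{212} (2018), 161--187.

\bibitem{Nakajima} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem{Quillen} D. Quillen, \emph{The spectrum of an equivariant cohomology ring. I}, Ann. of Math. \textbf{94} (1971), 549--572.

\bibitem{Steenbrink} J. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{TotaroChow} B. Totaro, \emph{Group cohomology and algebraic cycles}, Cambridge University Press, 2014.

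\bibitem{TotaroMotive} B. Totaro, \emph{The motive of a classifying space}, Geom. Topol. \textbf{20} (2016), 2079--2133.

\bibitem{Vinberg} E. B. Vinberg, \emph{Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra}, Selecta Math. Soviet. \textbf{6} (1987), 15--35.

\end{thebibliography}

\end{document}
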